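\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Claim}{Claim}[section]
\newtheorem{Question}{Question}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\ro}{\operatorname{ro}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newenvironment{claimproof}{\begin{proof}[Proof of Claim]\renewcommand{\qedsymbol}{$\dashv$}}{\end{proof}}

\title{An identity crisis for wild ineffability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fuchs and Minden introduced wild $\lambda$-ineffability, which lies between mild and almost $\lambda$-ineffability. We show that it is equivalent to neither. Relative to a supercompact cardinal, the least measurable cardinal can be wildly $\lambda$-ineffable for every $\lambda$, and a strongly compact cardinal $\kappa$ can be wildly $\lambda$-ineffable for every $\lambda$ except $\kappa^+$.
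\end{abstract}

\section{Introduction}

Strong compactness and supercompactness are defined in nearly the same way, yet $\mathsf{ZFC}$ says little about how far apart they are. By Magidor's identity crisis theorem \cite{Mag76}, the first strongly compact cardinal may be as small as the first measurable and as large as the first supercompact. When a property lies between the two notions, one therefore wants to know whether it coincides with either of them.

Both notions can be described by lists, following Jech \cite{Jech}. A \emph{list} on $\mathcal P_\kappa(\lambda)$ is a sequence $\langle d_x:x\in\mathcal P_\kappa(\lambda)\rangle$ with $d_x\subseteq x$. A set $B\subseteq\lambda$ is a \emph{branch} if for every $a\in\mathcal P_\kappa(\lambda)$ there is $x\supseteq a$ with $d_x\cap a=B\cap a$. It is an \emph{almost ineffable branch} if $d_x=B\cap x$ for cofinally many $x$. The cardinal $\kappa$ is \emph{mildly $\lambda$-ineffable} if every list has a branch, and \emph{almost $\lambda$-ineffable} if every list has an almost ineffable branch.

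\begin{Theorem}[Di Prisco, Zwicker \cite{DZ}; Magidor \cite{Mag74}; Carr \cite{Carr86,Carr87}]
\label{thm:classical}
A regular uncountable cardinal $\kappa$ is strongly compact iff it is mildly $\lambda$-ineffable for all $\lambda\ge\kappa$. It is supercompact iff it is almost $\lambda$-ineffable for all $\lambda\ge\kappa$.
\end{Theorem}

In their work on split principles, Fuchs and Minden found a third kind of branch.

\begin{Definition}[Fuchs, Minden \cite{FM}]
A set $B\subseteq\lambda$ is a \emph{strong branch} if there is a cofinal $U\subseteq\mathcal P_\kappa(\lambda)$ such that for every $a\in\mathcal P_\kappa(\lambda)$ there is $a'\in\mathcal P_\kappa(\lambda)$ with $a\subseteq a'$ and
\[
d_z\cap a=B\cap a\quad\text{for all }z\in U\text{ with }z\supseteq a'.
\]
We say that $\kappa$ is \emph{wildly $\lambda$-ineffable} if every list on $\mathcal P_\kappa(\lambda)$ has a strong branch.
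\end{Definition}

Thus a branch is a cluster point of the list, while a strong branch is its limit along a cofinal set. Fuchs and Minden showed that wild ineffability is the negation of their split principle for unbounded sets, and that it follows from the partition property of $\mathcal P_\kappa(\lambda)$ for triples. The definitions give
\[
\text{almost $\lambda$-ineffable}\ \Longrightarrow\ \text{wildly $\lambda$-ineffable}\ \Longrightarrow\ \text{mildly $\lambda$-ineffable}.
\]
Their paper leads to the following question, which to our knowledge has remained open.

\begin{Question}
\label{q:main}
Is wild ineffability equivalent to mild ineffability, or to almost ineffability? In particular, does wild $\lambda$-ineffability for all $\lambda$ characterize strong compactness, or supercompactness?
\end{Question}

The closest earlier result that we know is due to Matet \cite{Matet}. He derived the partition property for pairs from mild ineffability when a covering number for category exceeds $\lambda^{<\kappa}$, a hypothesis that keeps $\lambda$ below $2^\kappa$.

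We answer every part of Question \ref{q:main} negatively. The hypothesis of the next two theorems is consistent relative to one supercompact cardinal.

\begin{Theorem}
\label{thm:least}
Assume $\mathrm{GCH}$, and let $\kappa$ be supercompact with no measurable cardinal above it. In some forcing extension, $\kappa$ is the least measurable cardinal and is wildly $\lambda$-ineffable for every $\lambda\ge\kappa$.
\end{Theorem}

The least measurable cardinal is not supercompact. So by Theorem \ref{thm:classical}, the first implication above cannot be reversed. Our main result deals with the second.

\begin{Theorem}
\label{thm:main}
Assume $\mathrm{GCH}$, and let $\kappa$ be supercompact with no measurable cardinal above it. In some forcing extension, $\kappa$ is strongly compact, and for every cardinal $\lambda\ge\kappa$,
\[
\kappa\text{ is wildly $\lambda$-ineffable}\iff\lambda\ne\kappa^+.
\]
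\end{Theorem}

It follows that wild ineffability, unlike its two neighbours, does not pass from $\lambda$ to smaller cardinals.

Our starting point is the method that Zhang \cite{Zhang} used for tightly $C^{(n)}$-compact cardinals. One follows a supercompactness embedding by a normal ultrapower, so that a generic filter missing at stage $\kappa$ is needed only over the ultrapower, where it can be found. The method goes back to Magidor, appears in Apter and Cummings \cite{AC}, and was applied to $\mathcal P_\kappa(\lambda)$ by Sakai and Torres \cite{ST}. We show that the size of the missing forcing matters. If its Boolean completion has size at most $\lambda$, every list on $\mathcal P_\kappa(\lambda)$ has a strong branch. If it adds $\kappa^{++}$ Cohen subsets of $\kappa$, there is room for a counterexample on $\mathcal P_\kappa(\kappa^+)$.

Section 2 proves Theorem \ref{thm:least}. Section 3 constructs a forcing that adds a list with no strong branch and has master conditions once Cohen sets are added. Section 4 proves Theorem \ref{thm:main}, and Section 5 considers large $\lambda$.

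\medskip
\noindent\textbf{Notation.} The Boolean completion of $\mathbb R$ is $\ro(\mathbb R)$. The usual $\alpha$-strategically closed forcing of size $\alpha$ that adds a non-reflecting stationary set of ordinals of cofinality $\omega$ below an inaccessible $\alpha$ is $\mathbb{NR}(\alpha,\omega)$. If $C$ is a closed set of ordinals and $c\in C$ is not its maximum, then $c^*$ is the next element of $C$, and $[c,c^*)$ is an \emph{interval of $C$}.

We follow \cite{Cummings} for iterations and lifting, and often use the following \emph{counting argument}. Suppose that an inner model $N$ is closed under $\mu$-sequences, that $\mathbb P$ is $\mu^+$-strategically closed in $N$, and that at most $\mu^+$ dense subsets of $\mathbb P$ belong to $N$. Then every condition lies in some $(N,\mathbb P)$-generic filter.

\section{Proof for the least measurable cardinal}

This section contains three lemmas used in both theorems, followed by the proof of Theorem \ref{thm:least}.

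\begin{Definition}
A poset $\mathbb R$ is a \emph{$\lambda$-witness} for $\kappa$ if it forces that there is a fine ultrafilter on $\mathcal P(\mathcal P_\kappa(\lambda))^V$ that is $\kappa$-complete and normal for sequences lying in $V$. It is a \emph{witness} for $\kappa$ if it is a $\lambda$-witness for every $\lambda\ge\kappa$.
\end{Definition}

Suppose that in every $\mathbb R$-extension one can define an elementary $j:V\to M$ with critical point $\kappa$, $j(\kappa)>\lambda$ and $j''\lambda\in M$. The derived ultrafilters show that $\mathbb R$ is a $\lambda'$-witness whenever $\kappa\le\lambda'\le\lambda$.

The first lemma restates the composition argument of \cite{AC,Zhang} in terms of ultrafilters.

\begin{Lemma}
\label{lem:compose}
Let $i:V\to N$ be the ultrapower by a normal measure on $\kappa$, and let $\mathbb R$ be a witness for $\kappa$. If $V$ contains an $(N,i(\mathbb R))$-generic filter, then $\kappa$ is strongly compact.
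\end{Lemma}

\begin{proof}
Let $H\in V$ be such a filter and fix $\lambda\ge\kappa$. By elementarity, $N[H]$ contains a fine ultrafilter $\mathcal U$ on the subsets of $i(\mathcal P_\kappa(\lambda))$ in $N$, which is $i(\kappa)$-complete for sequences in $N$. Then
\[
\{X\subseteq\mathcal P_\kappa(\lambda):i(X)\in\mathcal U\}
\]
is a fine ultrafilter in $V$. It is $\kappa$-complete because $i(\langle X_\xi:\xi<\nu\rangle)=\langle i(X_\xi):\xi<\nu\rangle$ for $\nu<\kappa$.
\end{proof}

\begin{Lemma}
\label{lem:small}
If $\kappa$ is strongly compact and has a $\lambda$-witness $\mathbb R$ with $|\ro(\mathbb R)|\le\lambda$, then $\kappa$ is wildly $\lambda$-ineffable.
\end{Lemma}

\begin{proof}
Let $\dot{\mathcal U}$ name an ultrafilter as in the definition, and let $I$ be the kernel of the Boolean homomorphism $X\mapsto\|X\in\dot{\mathcal U}\|$. Then $I$ is a proper, fine, normal, $\kappa$-complete ideal on $\mathcal P_\kappa(\lambda)$, and there are at most $\lambda$ sets modulo $I$. By strong compactness, the dual filter extends to a $\kappa$-complete ultrafilter $\mathcal V$.

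Choose $A_m\in\mathcal V$ for $m<\lambda$ so that every member of $\mathcal V$ equals some $A_m$ modulo $I$. Put
\[
y(x)=\{m\in x:x\in A_m\}.
\]
For every $a\in\mathcal P_\kappa(\lambda)$, the set $\{x:a\subseteq y(x)\}$ belongs to $\mathcal V$.

Given a list $\langle d_x\rangle$, let $B$ be the set of $p<\lambda$ such that $\{x:p\in d_{y(x)}\}\in\mathcal V$. For each $p<\lambda$ we have
\[
E_p=\{x:p\in d_{y(x)}\leftrightarrow p\in B\}\in\mathcal V,
\]
so there is $m(p)<\lambda$ with $A_{m(p)}\setminus E_p\in I$. By normality, the set
\[
K=\{x:\forall p\in x\ (x\in A_{m(p)}\rightarrow x\in E_p)\}
\]
is in the dual filter. Hence $U=\{y(x):x\in K\}$ is cofinal.

Suppose that $z=y(x)$ with $x\in K$, and that $p,m(p)\in z$. Then $p\in x$ and $x\in A_{m(p)}$, so $x\in E_p$. That is, $d_z$ and $B$ agree at $p$. Taking $a'=a\cup\{m(p):p\in a\}$ shows that $B$ is a strong branch.
\end{proof}

For the rest of this section, assume the hypothesis of Theorem \ref{thm:least}. Call an Easton support iteration $\mathbb P$ of length $\kappa$ \emph{suitable} if it adds a Cohen real at stage $0$, uses an $\alpha$-strategically closed poset of size less than $\alpha^{+\omega}$ at each $V$-measurable $\alpha<\kappa$, and is trivial elsewhere. The next lemma is standard.

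\begin{Lemma}
\label{lem:iteration}
Let $\mathbb P$ be suitable and let $G$ be $(V,\mathbb P)$-generic.
\begin{enumerate}
\item If $\alpha\le\kappa$ is measurable in $V$, then in $V[G_\alpha]$ it is measurable, $2^\alpha=\alpha^+$ and $2^{\alpha^+}=\alpha^{++}$.
\item Let $\lambda>\kappa^{+\omega}$ be a successor cardinal, and let $j:V\to M$ be the ultrapower by a normal fine measure on $\mathcal P_\kappa(\lambda)$. Let $\mathbb S$ be the poset at stage $\kappa$ of $j(\mathbb P)$, and let $h$ be $(V[G],\mathbb S)$-generic. Then in $V[G][h]$ the map $j$ lifts to $j:V[G]\to M^*$, where $M^*$ is closed under $\lambda$-sequences.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The forcing $\mathbb P_\alpha$ is $\alpha$-c.c.\ and has size $\alpha$, which gives the cardinal arithmetic. Let $i:V\to N$ come from a normal measure on $\alpha$ of Mitchell order $0$. Then $i(\mathbb P_\alpha)$ is trivial at $\alpha$, so its tail after $\mathbb P_\alpha$ is $\alpha^+$-strategically closed in $N[G_\alpha]$. This model is closed under $\alpha$-sequences in $V[G_\alpha]$, and it contains at most $|i(\alpha^+)|=\alpha^+$ dense subsets of the tail. The counting argument lifts $i$ in $V[G_\alpha]$.

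(2) In $M$ the cardinal $\kappa$ is measurable and no cardinal in $(\kappa,\lambda]$ is. Thus $j(\mathbb P)=\mathbb P*\dot{\mathbb S}*\dot{\mathbb P}_{\mathrm{tail}}$ with a $\lambda^+$-strategically closed tail. The model $M[G][h]$ is closed under $\lambda$-sequences in $V[G][h]$, and it contains at most $|j(\kappa^+)|=\lambda^+$ dense subsets of the tail. Obtain $G_{\mathrm{tail}}$ by the counting argument, and let $M^*=M[G][h][G_{\mathrm{tail}}]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:least}]
We use the model of \cite{AC} and \cite[Section 2]{Zhang}. Let $\mathbb P$ be the suitable iteration that forces with $\mathbb{NR}(\alpha,\omega)$ at each measurable $\alpha<\kappa$, and let $G$ be generic. Every $V$-measurable $\alpha<\kappa$ has a non-reflecting stationary subset in $V[G]$. By the gap forcing theorem \cite{Hamkins}, every measurable cardinal of $V[G]$ is measurable in $V$. So by Lemma \ref{lem:iteration}(1), $\kappa$ is the least measurable cardinal of $V[G]$.

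Work in $V[G]$. By Lemma \ref{lem:iteration}(2), $\mathbb R=\mathbb{NR}(\kappa,\omega)$ is a witness for $\kappa$. Let $i:V[G]\to N$ be a normal ultrapower with critical point $\kappa$. In $N$ the poset $i(\mathbb R)$ is $\kappa^+$-strategically closed, and $N$ contains at most $|i(2^\kappa)|=\kappa^+$ of its dense subsets. By the counting argument and Lemma \ref{lem:compose}, $\kappa$ is strongly compact.

Since $|\ro(\mathbb R)|\le2^\kappa=\kappa^+$, Lemma \ref{lem:small} applies to every $\lambda\ge\kappa^+$. It also applies to $\lambda=\kappa$, because the trivial forcing is a $\kappa$-witness for a measurable cardinal.
\end{proof}

\section{A list with no strong branch is compatible with master conditions}

In this section $\kappa$ is inaccessible, $2^\kappa=\kappa^+$ and $2^{\kappa^+}=\kappa^{++}$. Let $\mathbb R=\mathsf{Add}(\kappa,\kappa^{++})$, presented as the partial functions from $\kappa^{++}$ to $\kappa$ of size less than $\kappa$. Let $\mathbb R_\beta$ consist of the conditions whose domain is contained in $\beta$.

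\begin{Theorem}
\label{thm:Q}
There is a $\kappa^+$-strategically closed, $\kappa^{++}$-c.c.\ poset $\mathbb Q$ of size $\kappa^{++}$ such that the following hold whenever $g$ is $(V,\mathbb Q)$-generic.
\begin{enumerate}
\item In $V[g]$, $\kappa$ is not wildly $\kappa^+$-ineffable.
\item Let $H$ be $(V[g],\mathbb R)$-generic. Let $j:V\to M$ be an elementary embedding definable in $V[g][H]$, with critical point $\kappa$ and $j(\kappa)>\kappa^{++}$, such that $M$ is closed under $\kappa^{++}$-sequences in $V[g][H]$. Then $j''g$ has a lower bound in $j(\mathbb Q)$.
\end{enumerate}
\end{Theorem}

The forcing adds guesses at initial segments of a strong branch, together with guesses at its rate of convergence. We require that on each small set a single function defeats all the relevant guesses.

\begin{Definition}
Let $\cf(\gamma)=\omega$. A \emph{task} at $\gamma$ is a triple $(f,b,a)$ such that:
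\begin{enumerate}
\item $f:\gamma\to\mathcal P_\kappa(\gamma)$, and $p\in f(p)$ for all $p<\gamma$;
\item $b:\gamma\to2$;
\item $a$ is a cofinal subset of $\gamma$ of order type $\omega$.
\end{enumerate}
For a set of ordinals $Y$, put $Y[f]=\{p<\gamma:f(p)\subseteq Y\}$. A function $T:Y\to2$ \emph{fulfils} the task if either $a\not\subseteq Y[f]$ or
\[
\{p\in Y[f]:T(p)\ne b(p)\}\text{ is unbounded in }\gamma.
\]
A \emph{system} is a function $s$ on a set of ordinals of cofinality $\omega$ such that each $s(\gamma)$ is a task at $\gamma$. It is \emph{locally solvable} if for every set of ordinals $Y$ of size less than $\kappa$, some $T:Y\to2$ fulfils all the tasks of $s$.
\end{Definition}

\begin{Lemma}
\label{lem:patch}
Let $\delta$ be a limit ordinal, and let $s$ be a system with $\dom(s)\subseteq\delta$ such that $s\res\beta$ is locally solvable for all $\beta<\delta$.
\begin{enumerate}
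\item Let $C$ be closed and unbounded in $\delta$, and let $|Y|<\kappa$. There is $T:Y\to2$ that fulfils $s(\gamma)$ for every $\gamma\in\dom(s)$ that is not a limit point of $C$. This remains true if $T$ is changed at no more than one point in each interval of $C$.
\item If $\cf(\delta)=\omega$, then $s$ is locally solvable, and so is its extension by any task at $\delta$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) On each interval $[c,c^*)$ of $C\cup\{0\}$, let $T$ agree with a function on $Y$ that fulfils all the tasks of $s\res(c^*+1)$. Define $T$ arbitrarily elsewhere. If $\gamma\in\dom(s)$ is not a limit point of $C$, then $c<\gamma\le c^*$ for one of these intervals. Whether $T$ fulfils $s(\gamma)$ depends only on its values in a final segment of $\gamma$, and finitely many changes there do not matter.

(2) Applying (1) with $C$ of order type $\omega$ gives $T:Y\to2$ that fulfils all the tasks of $s$. Let $(f,b,a)$ be a task at $\delta$. If $a\subseteq Y[f]$, redefine $T(p)=1-b(p)$ for $p\in a$. This fulfils the new task and makes only finitely many changes below each $\gamma<\delta$.
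\end{proof}

For master conditions we must also handle sets $Y$ of size $\kappa^+$ in the extension by $\mathbb R$. We will arrange that for almost every task, $Y[f]$ is large as soon as it contains $a$.

\begin{Definition}
A \emph{code} is a sequence $A=\langle A_\xi:\xi<\kappa^+\rangle$ of subsets of $\mathbb R_{\kappa^+}$, each of size at most $\kappa$. For a filter $H\subseteq\mathbb R$, let $A^H=\{\xi:A_\xi\cap H\ne\emptyset\}$.

Let $r\in\mathbb R_{\kappa^+}$, and let $f$ map an ordinal into $\mathcal P_\kappa(\kappa^+)$. Define
\[
X(A,r,f)=\{p\in\dom(f):\exists r'\le r\ \forall\xi\in f(p)\ \exists t\in A_\xi\ (r'\le t)\}.
\]
This is the set of $p$ for which some extension of $r$ forces $f(p)\subseteq A^{\dot H}$.

Let $C\subseteq\kappa^+$ be closed. A task $(f,b,a)$ at $\gamma<\kappa^+$ \emph{respects} $(A,C)$ if the following holds. For every $r\in\mathbb R_{\kappa^+}$ with $a\subseteq X(A,r,f)$ and every $\beta<\gamma$, the set $X(A,r,f)$ meets $\kappa$ many intervals of $C$ contained in $(\beta,\gamma)$.
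\end{Definition}

Whether a task at $\gamma$ respects $(A,C)$ depends only on the task, $A\res\gamma$ and $C\cap(\gamma+1)$. It is absolute to forcing extensions with no new $\kappa$-sequences of ordinals.

\begin{proof}[Proof of Theorem \ref{thm:Q}]
We add a system by initial segments and shoot one club for each code. This arrangement is modelled on the usual forcing for $\diamondsuit^+$; see \cite{CFM}.

By recursion we define posets $\mathbb Q_\xi$ for $\xi\le\kappa^{++}$, and we choose a $\mathbb Q_\xi$-name $\dot A^\xi$ for a code for each $\xi<\kappa^{++}$. A condition in $\mathbb Q_\xi$ is a triple $q=(\delta^q,s^q,u^q)$ such that:
\begin{enumerate}
\item[(a)] $\delta^q<\kappa^+$, and $s^q$ is a locally solvable system with $\dom(s^q)\subseteq\delta^q+1$;
\item[(b)] $u^q$ is a function on a subset of $\xi$ of size at most $\kappa$, and each $u^q(\eta)$ is a closed subset of $\delta^q+1$;
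\item[(c)] if $\eta\in\dom(u^q)$, then $q\res\eta=(\delta^q,s^q,u^q\res\eta)$ belongs to $\mathbb Q_\eta$, and for every $\gamma\in u^q(\eta)\cap\dom(s^q)$ it forces that $s^q(\gamma)$ respects $(\dot A^\eta,u^q(\eta))$.
\end{enumerate}
Put $q'\le q$ if $\delta^{q'}\ge\delta^q$, $s^{q'}\res(\delta^q+1)=s^q$, $\dom(u^{q'})\supseteq\dom(u^q)$, and
\[
u^{q'}(\eta)\cap(\delta^q+1)=u^q(\eta)\quad\text{for all }\eta\in\dom(u^q).
\]
We call $\delta^q$ the \emph{height} of $q$, and we let $\mathbb Q=\mathbb Q_{\kappa^{++}}$.

Suppose that $\eta<\xi$, $q\in\mathbb Q_\xi$, and $q'\le q\res\eta$ in $\mathbb Q_\eta$. Adjoining $u^q\res[\eta,\xi)$ to $q'$ gives a common extension of $q$ and $q'$, where (c) is checked by induction on the coordinate. So $\mathbb Q_\eta$ is a complete suborder of $\mathbb Q_\xi$, and $q\res\eta$ is a reduction of $q$.

\begin{Claim}
\label{cl:bound}
Let $\mathcal D\subseteq\mathbb Q_\xi$ be directed with $|\mathcal D|\le\kappa$. If $s=\bigcup_{q\in\mathcal D}s^q$ is locally solvable, then $\mathcal D$ has a lower bound with system $s$ and height $\delta=\sup_{q\in\mathcal D}\delta^q$.
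\end{Claim}

\begin{claimproof}
At each coordinate $\eta$ used in $\mathcal D$, take the union of the sets $u^q(\eta)$. If the supremum $\delta$ is not attained, add $\delta$ to each of these unions; in this case $\delta\notin\dom(s)$. The resulting sets are closed. Every instance of (c) for the resulting triple comes from an instance for some $q\in\mathcal D$. So (c) follows by induction on $\eta$.
\end{claimproof}

\begin{Claim}
Each $\mathbb Q_\xi$ is $\kappa^+$-strategically closed and $\kappa^{++}$-c.c., and has size at most $\kappa^{++}$.
\end{Claim}

\begin{claimproof}
The second player increases the height at her successor turns and plays the bound from Claim \ref{cl:bound} at limit turns. Consider a limit turn below $\kappa^+$. The heights of her earlier moves form a club in their supremum. Its limit points are the heights at earlier limit turns, and these carry no task. By Lemma \ref{lem:patch}(1), the union of the systems played so far is locally solvable, so she can continue.

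There are only $2^\kappa=\kappa^+$ pairs $(\delta^q,s^q)$, which gives the bound on the size. Among any $\kappa^{++}$ conditions, the $\Delta$-system lemma yields two, $q$ and $q'$, with the same height and system, such that $u^q$ and $u^{q'}$ agree on their common domain. Then $(\delta^q,s^q,u^q\cup u^{q'})$ extends both, again by induction on the coordinate in (c).
\end{claimproof}

In particular, $\mathbb Q$ adds no $\kappa$-sequences of ordinals and does not change $\mathbb R$. By the chain condition, every code in the extension by $\mathbb Q$ has a $\mathbb Q_\eta$-name for some $\eta<\kappa^{++}$. There are only $(\kappa^{++})^{\kappa^+}=\kappa^{++}$ nice names to consider. So we can choose the names $\dot A^\eta$ by the usual bookkeeping, in such a way that every code in the final extension is the value of one of them.

Let $g$ be generic. Put $s=\bigcup_{q\in g}s^q$, let $A^\eta$ be the value of $\dot A^\eta$, and let $C_\eta$ be the union of the sets $u^q(\eta)$ for $q\in g$. Any condition can be extended by raising its height, without adding a task, and putting the new height into the $\eta$-th closed set. Hence each $C_\eta$ is a club in $\kappa^+$. By (c),
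\begin{equation}
\label{eq:respect}
s(\gamma)\text{ respects }(A^\eta,C_\eta)\quad\text{for all }\gamma\in C_\eta\cap\dom(s).
\end{equation}

\begin{Claim}
\label{cl:guess}
In $V[g]$, let $B:\kappa^+\to2$, and let $F:\kappa^+\to\mathcal P_\kappa(\kappa^+)$ satisfy $p\in F(p)$ for all $p$. Then some task $s(\gamma)$ has the form $(F\res\gamma,B\res\gamma,a)$.
\end{Claim}

\begin{claimproof}
In $V[g]$, for each $\eta<\kappa^{++}$ there is a club $D_\eta\subseteq\kappa^+$ all of whose elements $\beta$ satisfy the following:
\begin{enumerate}
\item[(i)] $\beta$ is a limit point of $C_\eta$;
\item[(ii)] $F(p)\subseteq\beta$ and $A^\eta_p\subseteq\mathbb R_\beta$ for all $p<\beta$;
\item[(iii)] for every $r\in\bigcup_{\beta'<\beta}\mathbb R_{\beta'}$, the set $X(A^\eta,r,F)$ is either contained in $\beta$ or unbounded below $\beta$.
\end{enumerate}
For (iii), use that $|\mathbb R_{\beta'}|\le\kappa$ for $\beta'<\kappa^+$.

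Return to $V$ and fix names $\dot F$, $\dot B$ and $\dot D_\eta$. Let $q_0$ force that they are as described, with $\dom(u^{q_0})\ne\emptyset$. Choose $q_{n+1}\le q_n$ and ordinals $\beta_n$ of cofinality $\kappa$ such that:
\begin{itemize}
\item $\delta^{q_n}<\beta_n<\delta^{q_{n+1}}$;
\item $q_{n+1}$ decides $\dot F\res\beta_n$ and $\dot B\res\beta_n$;
\item for every $\eta\in\dom(u^{q_n})$, $q_{n+1}$ forces $\beta_n\in\dot D_\eta$ and decides $\dot A^\eta\res\beta_n$.
\end{itemize}
This is possible because each step involves at most $\kappa$ clubs, and $\mathbb Q$ adds no $\kappa$-sequences.

Let $\gamma=\sup_n\beta_n$ and $a=\{\beta_n:n<\omega\}$. Let $f$ and $b$ be the decided values of $\dot F\res\gamma$ and $\dot B\res\gamma$. By (ii), $(f,b,a)$ is a task at $\gamma$. By Lemma \ref{lem:patch}(2) and Claim \ref{cl:bound}, the $q_n$ have a lower bound $q^-$ of height $\gamma$ with no task at $\gamma$. We take it as in the proof of that claim, so that $\dom(u^{q^-})=\bigcup_n\dom(u^{q_n})$.

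Fix $\eta\in\dom(u^{q^-})$. We check that $(f,b,a)$ respects $(A^\eta,u^{q^-}(\eta))$, where $A^\eta\res\gamma$ has its decided value. By absoluteness we may argue in an extension by a generic filter containing $q^-$.

Suppose that $a\subseteq X(A^\eta,r,f)$, and let $n$ be large enough that $\eta\in\dom(u^{q_n})$. Since $\cf(\beta_n)=\kappa$, the domain of $r_n=r\res\beta_n$ is bounded in $\beta_n$. Also
\[
\beta_n\in X(A^\eta,r,F)\subseteq X(A^\eta,r_n,F).
\]
By (iii), $X(A^\eta,r_n,F)$ is unbounded below $\beta_n$. By (ii), this set agrees with $X(A^\eta,r,f)$ below $\beta_n$. Using (i) and $\cf(\beta_n)=\kappa$, we see that $X(A^\eta,r,f)$ meets $\kappa$ many intervals of $C_\eta$ inside each final segment of $\beta_n$. The $\beta_n$ are cofinal in $\gamma$, so the task respects the pair.

Let $q$ be obtained from $q^-$ by adding the task $(f,b,a)$ at $\gamma$. It satisfies (a) by Lemma \ref{lem:patch}(2). We verify (c) by induction on $\eta$. The condition $q\res\eta$ extends every $q_n\res\eta$, and these reductions already force the decided values of the $\mathbb Q_\eta$-name $\dot A^\eta$. So the preceding check gives (c) at $\gamma$, and the instances below $\gamma$ come from the $q_n$. Thus $q$ is a condition below every $q_n$, and it forces the conclusion.
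\end{claimproof}

We now prove (1). Work in $V[g]$. Each $y\in\mathcal P_\kappa(\kappa^+)$ belongs to $V$, and tasks above $\sup y$ impose no requirement on $y$. So some $T_y:y\to2$ fulfils all the tasks of $s$. Let $d_y=T_y^{-1}\{1\}$.

Suppose that this list has a strong branch, with characteristic function $B$ and cofinal set $U$. For each $p<\kappa^+$ choose $F(p)\in\mathcal P_\kappa(\kappa^+)$ with $p\in F(p)$ such that
\[
T_z(p)=B(p)\quad\text{whenever }F(p)\subseteq z\in U.
\]
Take $\gamma$ and $a$ from Claim \ref{cl:guess}, and choose $z\in U$ containing $\bigcup_{p\in a}F(p)$. Since $T_z$ fulfils $s(\gamma)$, there is $p$ with $F(p)\subseteq z$ and $T_z(p)\ne B(p)$. This is a contradiction.

For (2), we first show what the Cohen sets provide.

\begin{Claim}
\label{cl:cohen}
Let $\bar Y\subseteq\kappa^+$ belong to $V[g][H]$. In $V[g][H]$ there are a club $C\subseteq\kappa^+$ and pairs $(p_c,\epsilon_c)\in[c,c^*)\times2$, for $c\in C$, with the following property. If $\gamma\in C\cap\dom(s)$, $s(\gamma)=(f,b,a)$ and $a\subseteq\bar Y[f]$, then
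\[
p_c\in\bar Y[f]\quad\text{and}\quad\epsilon_c\ne b(p_c)
\]
for unboundedly many $c\in C\cap\gamma$.
\end{Claim}

\begin{claimproof}
The poset $\mathbb R$ is $\kappa^+$-c.c.\ in $V[g]$, so a nice name for $\bar Y$ uses at most $\kappa^+$ coordinates. After applying a permutation of $\kappa^{++}$ from $V[g]$, we may assume that $\bar Y=A^H$ for a code $A\in V[g]$. Choose $\eta$ with $A=A^\eta$, and let $C=C_\eta$.

In $V[g]$ fix surjections $e_c:\kappa\to[c,c^*)\times2$ for $c\in C$. Let $(p_c,\epsilon_c)$ be the image under $e_c$ of the value of $\bigcup H$ at the coordinate $\kappa^++c$.

Let $\gamma\in C\cap\dom(s)$ and $s(\gamma)=(f,b,a)$. Suppose that $r\in\mathbb R$ forces $a\subseteq A^{\dot H}[f]$, and fix $\beta<\gamma$. Then $a\subseteq X(A,r\res\kappa^+,f)$. By \eqref{eq:respect} and $|r|<\kappa$, there are an interval $[c,c^*)\subseteq(\beta,\gamma)$ with $\kappa^++c\notin\dom(r)$ and a point
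\[
p\in[c,c^*)\cap X(A,r\res\kappa^+,f).
\]
Extend $r$ on coordinates below $\kappa^+$ to force $f(p)\subseteq A^{\dot H}$. Then give the coordinate $\kappa^++c$ a value that $e_c$ sends to $(p,1-b(p))$. The claim follows by density.
\end{claimproof}

Let $j:V\to M$ be as in (2). By the closure of $M$, the directed set $j''g$ belongs to $M$ and has size less than $j(\kappa)$ there. Put
\[
\delta'=\sup j''\kappa^+,\qquad s'=\bigcup_{q\in g}j(s^q).
\]
Then $\dom(s')\subseteq\delta'$. By Claim \ref{cl:bound} applied in $M$, it suffices to show that $s'$ is locally solvable in $M$, with $j(\kappa)$ in the role of $\kappa$.

Let $Y\in M$ be a set of ordinals of size less than $j(\kappa)$ in $M$. Apply Claim \ref{cl:cohen} to
\[
\bar Y=\{p<\kappa^+:j(p)\in Y\}.
\]
The resulting objects, and $j\res\kappa^+$, belong to $M$. Let $C'$ be the closure of $j''C$ in $\delta'$. For every $\beta<\delta'$, the system $s'\res\beta$ is part of some $j(s^q)$, so it is locally solvable in $M$. Apply Lemma \ref{lem:patch}(1) in $M$ to $s'$, $C'$ and $Y$. Then modify the resulting function $T$ by setting
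\[
T(j(p_c))=\epsilon_c\quad\text{whenever }c\in C\text{ and }p_c\in\bar Y.
\]
The point $j(p_c)$ lies in the interval $[j(c),j(c^*))$ of $C'$, so we change at most one point in each interval. Hence $T$ still fulfils $s'(\gamma')$ whenever $\gamma'$ is not a limit point of $C'$.

Suppose finally that $\gamma'\in\dom(s')$ is a limit point of $C'$. Then $\gamma'=\sup j''\gamma$ for a limit point $\gamma<\kappa^+$ of $C$. Since $\gamma'$ has cofinality $\omega$ and $V[g][H]$ has no new $\omega$-sequences of ordinals, $\cf^V(\gamma)=\omega$. Therefore $\gamma'=j(\gamma)$ and $\gamma\in C\cap\dom(s)$. Writing $s(\gamma)=(f,b,a)$, we have
\[
s'(\gamma')=(j(f),j(b),j''a).
\]
For $p<\gamma$ we have $j(f)(j(p))=j''f(p)$, so
\[
j(p)\in Y[j(f)]\iff p\in\bar Y[f].
\]
If $j''a\subseteq Y[j(f)]$, then $a\subseteq\bar Y[f]$. By Claim \ref{cl:cohen}, unboundedly many of the points $j(p_c)$ below $\gamma'$ lie in $Y[j(f)]$ and satisfy
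\[
T(j(p_c))=\epsilon_c\ne b(p_c)=j(b)(j(p_c)).
\]
So $T$ fulfils $s'(\gamma')$ as well, and $s'$ is locally solvable in $M$.
\end{proof}

\section{Proof for $\lambda=\kappa^+$}

We now prove the main theorem by making $\mathsf{Add}(\kappa,\kappa^{++})$ a witness for $\kappa$. This poset has too many dense sets for the counting argument, so we force the generic filter needed over the normal ultrapower. The idea of forcing over the universe with the ultrapower of Cohen forcing comes from Woodin's argument for the failure of $\mathrm{GCH}$ at a measurable cardinal; see \cite{Cummings}.

\begin{Lemma}
\label{lem:E}
Let $i:V\to N$ be the ultrapower by a normal measure $D$ on $\kappa$. Suppose that $2^\kappa=\kappa^+$ and $2^{\kappa^+}=\kappa^{++}$. Let $\mathbb R=\mathsf{Add}(\kappa,\kappa^{++})$ and $\mathbb E=i(\mathbb R)$.
\begin{enumerate}
\item In $V$, the poset $\mathbb E$ is $\kappa^+$-directed closed and $\kappa^{++}$-c.c., and has size $\kappa^{++}$. Hence it preserves cardinals and the two instances of $\mathrm{GCH}$ above.
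\item Let $E$ be $(V,\mathbb E)$-generic, and let $W$ be a forcing extension of $V[E]$ with no new $\kappa$-sequences of ordinals. Then $D$ is a normal measure in $W$. If $i_W:W\to N_W$ is its ultrapower, then $E$ is $(N_W,i_W(\mathbb R))$-generic.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The poset $\mathbb E$ is $i(\kappa)$-directed closed in $N$, and $N$ is closed under $\kappa$-sequences. Its elements are represented by functions $h:\kappa\to\mathbb R$, of which there are $\kappa^{++}$. Given $\kappa^{++}$ such functions, apply the $\Delta$-system lemma to the sets $\bigcup_{\xi<\kappa}\dom(h(\xi))$. There are only $\kappa^+$ possible restrictions to the root, so two of the functions are pointwise compatible. For the cardinal arithmetic, note that $\mathbb E$ adds no subsets of $\kappa$, and count nice names for subsets of $\kappa^+$.

(2) The models $V$ and $W$ have the same functions from $\kappa$ into $V$. So $D$ remains a normal measure, $i_W$ extends $i$, and $i_W(\mathbb R)=\mathbb E$. A maximal antichain of $\mathbb E$ in $N_W$ is represented by a $\kappa$-sequence of maximal antichains of $\mathbb R$. Each of these has size at most $\kappa$, so the sequence lies in $V$. The antichain that it represents therefore belongs to $N\subseteq V$, and $E$ meets it.
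\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Define a suitable iteration $\mathbb P$ as follows. Let $\alpha<\kappa$ be measurable in $V$. By Lemma \ref{lem:iteration}(1), whose proof uses only $\mathbb P_\alpha$, the hypotheses of Lemma \ref{lem:E} hold at $\alpha$ after forcing with $\mathbb P_\alpha$. Choose a name for a normal measure on $\alpha$, and at stage $\alpha$ force with
\[
\mathbb E^\alpha*\dot{\mathbb Q}^\alpha*\mathsf{Add}(\alpha,\alpha^{++}).
\]
Here $\mathbb E^\alpha$ is the poset of Lemma \ref{lem:E} for the chosen measure, and $\dot{\mathbb Q}^\alpha$ names a poset given by Theorem \ref{thm:Q} at $\alpha$. This stage is $\alpha$-strategically closed and has size less than $\alpha^{+\omega}$.

For each successor cardinal $\lambda>\kappa^{+\omega}$, take an ultrapower $j_\lambda:V\to M_\lambda$ by a normal fine measure on $\mathcal P_\kappa(\lambda)$. There is only a set of possibilities for the names chosen at stage $\kappa$ of $j_\lambda(\mathbb P)$. So the same names occur for a proper class $\Lambda$ of cardinals $\lambda$. Write this common stage as
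\[
\dot{\mathbb E}*\dot{\mathbb Q}*\dot{\mathbb R}.
\]
Let $G$ be $(V,\mathbb P)$-generic. For $\lambda\in\Lambda$, the model $M_\lambda[G]$ is closed under $\lambda$-sequences in $V[G]$. Hence the measure $D$ chosen at stage $\kappa$ is a normal measure in $V[G]$. For the same reason, $\mathbb E$, $\mathbb Q$ and $\mathbb R$ are given by the constructions of Lemma \ref{lem:E} and Section 3, carried out over $V[G]$ and its extension by $\mathbb E$.

Let $E*g$ be $(V[G],\mathbb E*\dot{\mathbb Q})$-generic, and put
\[
W=V[G][E][g].
\]
We do not force with $\mathbb R$. By Theorem \ref{thm:Q}(1), $\kappa$ is not wildly $\kappa^+$-ineffable in $W$.

\begin{Claim}
In $W$, the poset $\mathbb R=\mathsf{Add}(\kappa,\kappa^{++})$ is a witness for $\kappa$.
\end{Claim}

\begin{claimproof}
Let $H$ be $(W,\mathbb R)$-generic, let $\lambda\in\Lambda$, and put $j=j_\lambda$. Work in $W[H]$. By Lemma \ref{lem:iteration}(2), $j$ lifts to $j:V[G]\to M^*$, where $M^*$ is closed under $\lambda$-sequences.

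The directed set $j''E$ belongs to $M^*$ and has size less than $j(\kappa)$ there. So it has a lower bound in $j(\mathbb E)$. This poset is $\lambda^+$-closed in $M^*$, and at most $|j(\kappa^{+3})|=\lambda^+$ of its dense subsets lie in $M^*$. The counting argument gives a generic filter $E^*$ containing the lower bound, and thus a lift
\[
j:V[G][E]\to M^*[E^*].
\]
The target is still closed under $\lambda$-sequences in $W[H]$.

Now apply Theorem \ref{thm:Q}(2) with $V[G][E]$ as the ground model. It gives a lower bound for $j''g$ in $j(\mathbb Q)$. This poset is $\lambda^+$-strategically closed in $M^*[E^*]$, and again there are at most $\lambda^+$ dense sets to meet. A second use of the counting argument lifts $j$ to
\[
j:W\to M^*[E^*][g^*]
\]
inside $W[H]$. We have $j(\kappa)>\lambda$, and $j''\lambda$ belongs to the target. Since $H$ was arbitrary and $\Lambda$ is a proper class, $\mathbb R$ is a witness.
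\end{claimproof}

The forcing $\mathbb Q$ adds no $\kappa$-sequences of ordinals. By Lemma \ref{lem:E}(2), the filter $E\in W$ is generic for the image of $\mathbb R$ over the ultrapower of $W$ by $D$. So by Lemma \ref{lem:compose}, $\kappa$ is strongly compact in $W$.

Finally, in $W$ the poset $\mathbb R$ is $\kappa^+$-c.c.\ and has size $\kappa^{++}$, so
\[
|\ro(\mathbb R)|\le(\kappa^{++})^\kappa=\kappa^{++}.
\]
By Lemma \ref{lem:small}, $\kappa$ is wildly $\lambda$-ineffable for every $\lambda\ge\kappa^{++}$. The case $\lambda=\kappa$ follows from measurability, as in the proof of Theorem \ref{thm:least}.
\end{proof}

\section{What happens for large $\lambda$?}

The counterexample in Theorem \ref{thm:main} occurs at a single cardinal, and this reflects a limit of the method. If a strongly compact cardinal has one witness $\mathbb R$ that works for all $\lambda$, then Lemma \ref{lem:small} makes it wildly $\lambda$-ineffable for every $\lambda\ge\max(\kappa,|\ro(\mathbb R)|)$. A failure at a proper class of $\lambda$ would therefore require a strongly compact cardinal with no such witness. We do not know whether such a failure is consistent.

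\begin{Question}
Is every strongly compact cardinal wildly $\lambda$-ineffable for all sufficiently large $\lambda$?
\end{Question}

\end{document}
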